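\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{quest}{Questions}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\boA}{\mathcal{A}}
\newcommand{\boB}{\mathcal{B}}
\newcommand{\boT}{\mathcal{T}}
\newcommand{\Zw}{Z^{\rm w}}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\lm}{lm}

\begin{document}

\title{The Kontsevich integral separates graph knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the loop expansion of the Kontsevich integral on the knots of zero simplicial volume. We show that its $\mathfrak{sl}_2$ reduction, the colored Jones polynomial, is a complete invariant of these knots, and that no bounded number of loops is. The proof is algebraic. It places the expansions in a polynomial ring of iterated sums, in which connected sum is the product and every cable is a prime element.
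\end{abstract}

\section{Introduction and notation}

A central conjecture on finite type invariants asserts that they separate knots, or equivalently that the Kontsevich integral is injective (see \cite[Sections 2 and 3]{problems}). It is hard to test, because the integral is known in all degrees for few knots. After the unknot \cite{blt}, the torus knots were treated by March\'e \cite{marche}. They are the simplest \emph{graph knots}, the knots obtained from the unknot by cablings and connected sums. These are exactly the knots of zero simplicial volume, that is, the knots with no hyperbolic piece in their exterior \cite{gordon,soma}. We prove the conjecture for this whole class.

Like the computation of \cite{marche}, our proof begins with the cabling formula. We do not try to read a knot from the resulting series. We turn the formula into a first order difference equation, which presents the invariant of a cable as an indefinite sum built from the invariant of its companion.

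In the third part we show that these sums never telescope. The invariant of a cable is then a prime element of a polynomial ring, and unique factorization recovers the summands of a knot. A leading coefficient recovers the cabling parameters. Writing $J_K(n)$ for the colored Jones polynomial of color $n$, we obtain the following theorem.

\begin{thm*}
Let $K$ and $K'$ be graph knots. If $J_K(n)=J_{K'}(n)$ for infinitely many $n$, then $K$ and $K'$ are isotopic. In particular, finite type invariants separate the knots of zero simplicial volume.

On the other hand, for every $k$ there are two distinct graph knots whose unwheeled Kontsevich integrals agree in all loop degrees up to $k$.
\end{thm*}

The first assertion is theorem \ref{main} and the second is proposition \ref{loops}. The first is special to this class, since mutant knots have the same colored Jones polynomials \cite{mt}. As a consequence, the volume conjecture would imply that the colored Jones polynomial detects every graph knot among all knots (corollary \ref{volume}). H. Murakami and J. Murakami observed this implication for the unknot \cite{mm}. We prove nothing unconditional about knots with a hyperbolic piece.

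Completeness results for finite type invariants were known for braids \cite{bn} and for Seifert fibered homology spheres \cite{bl}. For cables, low loop degrees were computed by March\'e \cite{low} and Ohtsuki \cite{oht}, and the degree of the colored Jones polynomial of graph knots was studied by Baker, Motegi and Takata \cite{bmt}. Livingston and Melvin found relations between connected sums of iterated torus knots at the level of abelian invariants \cite{lm}. Our second assertion shows that such relations exist for graph knots at every finite loop degree.

Two ideas in the proof come from elsewhere. Towers of sums, and lemma \ref{poly}, belong to Karr's theory of summation \cite{karr}. Hasebe and Tsujie distinguished rooted trees by proving that their quasisymmetric functions are irreducible \cite{ht}, and we follow the same plan for the rooted trees which describe graph knots.

\subsection{Graph knots and the colored Jones polynomial}\label{conv}

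Knots lie in $S^3$ and have framing $0$. For coprime integers $p\ge2$ and $q$, we denote by $C_{p,q}(L)$ the cable of $L$ which runs $p$ times along $L$ and $q$ times around it. If $L$ is the unknot $U$, we always require $|q|\ge 2$. We then get the torus knot $T_{p,q}$, which depends only on the set $\{p,|q|\}$ and the sign of $q$.

Every graph knot can be written
\[
K=C_1\#\cdots\# C_r,\qquad C_i=C_{p_i,q_i}(L_i),\qquad r\ge0,
\]
where the $L_i$ are graph knots built with fewer cablings, and $r=0$ gives $U$. We fix one such expression, recursively, for each graph knot that we consider, and we call the $C_i$ the \emph{summands} of $K$. Graph knots are invertible, so orientations play no role.

Let $J_K(n)\in\Z[v^{\pm1}]$ be normalized by $J_U(n)=J_K(1)=1$. It is multiplicative under connected sum. We put
\[
V_K(n)=(v^{n/2}-v^{-n/2})J_K(n),\qquad V_K(-n)=-V_K(n).
\]
The cabling formula of Rosso--Jones and Morton \cite{rj,morton} (see also \cite{veen}) states that for $C=C_{p,q}(L)$ and $n\ge0$,
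\begin{equation}\label{cabling}
V_C(n)=v^{pq(n^2-1)/4}\sum_{j}v^{-qj(pj+1)}\,V_L(2pj+1),
\end{equation}
where $j$ takes the $n$ values $-\frac{n-1}2,-\frac{n-3}2,\dots,\frac{n-1}2$. The other usual convention exchanges $v$ and $v^{-1}$, and affects none of our statements.

\subsection{Loop degree and rationality}\label{rat}

Put $v=e^h$. The coefficient of $h^j$ in $J_K(n)$ is a finite type invariant of $K$ and a polynomial in $n$. Hence the values $J_K(n)$ for infinitely many $n$ determine all of them, and they are determined by the Kontsevich integral.

Rozansky's rationality theorem \cite{roz} states that there are rational functions $R_j(x)$, regular at $x=1$, such that
\[
J_K(n)=\sum_{j\ge0}h^jR_j(x)\qquad\text{for }x=v^{n/2},
\]
as power series in $h$. This is the $\mathfrak{sl}_2$ reduction of the loop expansion of the Kontsevich integral \cite{gk}. The substitution $x=e^{nh/2}$ is injective on series of this kind, because the monomials $h^j(nh)^i$ are distinct. So we may regard $V_K$ as an element of the field
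\[
\K=\C(x)((h)),
\]
and an identity between such series holds in $\K$ as soon as it holds for all $n\ge1$. We also put $\kk=\C((h))$. This subfield of $\K$ contains all rational powers of $v$.

\section{Cables as iterated sums}

\subsection{A first order equation}

We adjoin to $\K$ an indeterminate $G$, which stands for $v^{n^2/4}$. The shift $n\mapsto n+2$ becomes the $\kk$-linear automorphism $\sigma$ of $\K(G)$ given by
\[
\sigma(x)=vx,\qquad \sigma(G)=vx^2G,
\]
where $f(vx)$ is expanded in powers of $h$ by Taylor's formula. Our base field is the $\sigma$-stable subfield
\[
\F=\kk(x,G)\subset\K(G).
\]

\begin{lem}\label{const}
The elements of $\K(G)$ fixed by $\sigma$ are those of $\kk$.
\end{lem}

\begin{proof}
Expand a fixed element as a Laurent series in $G$. Each term $fG^j$, with $f\in\K$, is fixed. If $f\ne0$, let $f_0(x)$ be its lowest coefficient in $h$. Then $x^{2j}f_0=f_0$, so $j=0$. The next order in $h$ gives $xf_0'=0$, so $f_0$ is constant. Subtracting this term and repeating, we get $f\in\kk$.
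\end{proof}

A \emph{color} is an expression $m=dn+\alpha$ with $d\ge1$ and $\alpha$ integers. We associate to it the elements
\[
z_m=v^{\alpha/2}x^d,\qquad g_m=v^{\alpha^2/4}x^{d\alpha}G^{d^2},
\]
which stand for $v^{m/2}$ and $v^{m^2/4}$. We write $V_K(m)\in\K$ for the result of substituting $z_m$ for $x$ in $V_K$. The automorphism $\sigma$ replaces $m$ by $m+2d$ in $z_m$, $g_m$ and $V_K(m)$. For every $p\ge1$ we have
\begin{equation}\label{gauss}
g_{pm\pm1}=v^{1/4}\,g_m^{\,p^2}\,z_m^{\pm p}.
\end{equation}

\begin{defn}
For a cable $C=C_{p,q}(L)$ and a color $m$, we set
\begin{align*}
S_C(m)&=g_m^{-pq}\,V_C(m),\\
b_C(m)&=v^{-pq/4}g_m^{-pq}\bigl(z_m^{-q}\,V_L(pm+1)-z_m^{q}\,V_L(pm-1)\bigr).
\end{align*}
\end{defn}

\begin{lem}\label{rec}
We have $S_C(m+1)-S_C(m-1)=b_C(m)$.
\end{lem}

\begin{proof}
Let $n\ge1$. The sums in \eqref{cabling} for the colors $n+1$ and $n-1$ differ by the two terms $j=\pm n/2$. Since $V_L$ is odd, this gives
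\begin{equation}\label{star}
x^{-pq}V_C(n+1)-x^{pq}V_C(n-1)=x^{-q}V_L(pn+1)-x^{q}V_L(pn-1).
\end{equation}
By section \ref{rat}, this is an identity in $\K$. Substitute $z_m$ for $x$, multiply by $v^{-pq/4}g_m^{-pq}$, and use \eqref{gauss} with $p=1$.
\end{proof}

Connected sums give products of the same elements. If $L$ has summands $D_i=C_{p_i,q_i}(L_i)$ for $1\le i\le r$, and $e=\sum_i p_iq_i$, then
\begin{equation}\label{prod}
V_L(m)=(z_m-z_m^{-1})^{1-r}\,g_m^{\,e}\,\prod_{i=1}^r S_{D_i}(m).
\end{equation}

\subsection{Towers of sums}

\begin{defn}
A \emph{tower} is a subalgebra of $\K(G)$ generated over $\F$ by a finite sequence $y_1,\dots,y_N$ such that
\[
\sigma(y_j)-y_j\in\F[y_1,\dots,y_{j-1}]\qquad\text{for all }j.
\]
We call such a sequence \emph{triangular}. Its \emph{variables} are the $y_j$ which do not belong to $\F[y_1,\dots,y_{j-1}]$.
\end{defn}

The map $\sigma$ restricts to an automorphism of any tower. A concatenation of triangular sequences is triangular, so the algebra generated by two towers is a tower.

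Suppose that a tower $A$ is a polynomial ring in its variables. We order its monomials lexicographically, later variables being more significant. A non-zero $f\in A$ then has a leading monomial $\lm(f)$ and a leading coefficient $\lc(f)\in\F$, and both are multiplicative. The map $\sigma$ sends each monomial to itself plus smaller ones. Hence
\begin{equation}\label{lead}
\lm(\sigma f)=\lm(f),\qquad \lc(\sigma f)=\sigma(\lc(f)).
\end{equation}

\begin{lem}\label{poly}
Every tower is a polynomial ring over $\F$ in its variables.
\end{lem}

\begin{proof}
By induction, let $A$ be a tower with this property, and let $\sigma(y)=y+b$ with $b\in A$. We must show that if $y$ is algebraic over the fraction field of $A$, then $y\in A$.

Let $P(Y)=Y^l+cY^{l-1}+\cdots$ be the minimal polynomial of $y$. Applying $\sigma$ to the coefficients of $P$ and replacing $Y$ by $Y+b$, we get another monic polynomial of degree $l$ which vanishes at $y$. It equals $P$, so $\sigma(c)+lb=c$. Thus $y+c/l$ is fixed by $\sigma$, and by lemma \ref{const} the element $y$ lies in the fraction field of $A$.

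Write $y=f/g$ in lowest terms, with $\lc(g)=1$. Both $\sigma(f)/\sigma(g)$ and $(f+bg)/g$ are expressions of $\sigma(y)$ in lowest terms. So $\sigma(g)$ is a multiple of $g$ by an element of $\F$, and \eqref{lead} shows that $\sigma(g)=g$. By lemma \ref{const} again, $g\in\kk$.
\end{proof}

\begin{defn}
For a graph knot $K$ and an integer $d\ge1$, we define an algebra $\boT(K,d)$ by induction. We set $\boT(U,d)=\F$. For a cable $C=C_{p,q}(L)$, we set
\[
\boT(C,d)=\boT(L,pd)\bigl[S_C(dn),\,S_C(dn+1)\bigr].
\]
In general, $\boT(K,d)$ is generated by the algebras $\boT(C_i,d)$ of the summands of $K$.
\end{defn}

By induction, $\boT(K,d)$ is a tower which contains $V_K(dn+\alpha)$ for all $\alpha$. Indeed, if this holds for $\boT(L,pd)$, then that tower contains every $b_C(dn+\alpha)$. Lemma \ref{rec} then shows that $\boT(C,d)$ is a tower and contains every $S_C(dn+\alpha)$, and \eqref{prod} deals with connected sums.

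The same induction shows that $\boT(K,d)$ has a triangular sequence of generators, each of which lies in $\K\,G^{j}$ for some $j$ divisible by $d^2$.

\section{Factorization}

There may be relations among the generators of a tower, and we shall not determine them. We only need leading terms, and these can be computed in any tower.

\subsection{Terms which cannot be summed}\label{terms}

Let $C=C_{p,q}(L)$, and let $r$ and $e$ be attached to $L$ as in \eqref{prod}. We put $\delta=q-pe$. \emph{This integer is not zero}, because $p\ge2$ is prime to $q$. Define
\[
R_C(z)=z^{-\delta}\bigl(v^{1/2}z^p-v^{-1/2}z^{-p}\bigr)^{1-r}-z^{\delta}\bigl(v^{-1/2}z^p-v^{1/2}z^{-p}\bigr)^{1-r},
\]
and for every color $m$ put
\[
\rho_C(m)=g_m^{-p\delta}\,R_C(z_m)\in\F .
\]
The function $R_C$ has one of three shapes, which exclude each other.
\begin{enumerate}
\item[(a)] If $r\ge2$, it has exactly $4p$ poles other than $0$ and $\infty$, given by $z^{2p}=v^{\pm1}$. Here and below, poles are taken in an algebraic closure of $\kk$.
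\item[(b)] If $r=1$, it is the binomial $z^{-\delta}-z^{\delta}$.
\item[(c)] If $r=0$, then $\delta=q$ and $|q|\ge2$, and it is a Laurent polynomial with the four distinct exponents $\pm p\pm q$.
\end{enumerate}

\begin{lem}\label{nosum}
Let $m=dn+\alpha$ be a color. There is no $u\in\F$ such that
\[
\sigma(u)-u=\sum_{i=0}^{d-1}\rho_C(m+2i).
\]
\end{lem}

\begin{proof}
Put $\kappa=-p\delta$ and $z=z_m$. The right-hand side lies in the space $E=g_m^{\kappa}\,\kk(x)$. If we expand $u$ as a Laurent series in $G$, then $\sigma$ acts term by term. So we may keep a single term and assume that $u\in E$.

Define a linear map $\tau$ of $E$ by
\[
\tau\bigl(g_m^{\kappa}f(x)\bigr)=g_m^{\kappa}\,(vz^2)^{\kappa}f(v^{1/d}x).
\]
It replaces $m$ by $m+2$, so that $\tau^i\rho_C(m)=\rho_C(m+2i)$ and $\tau^d=\sigma$ on $E$. Applying $\tau-1$ to our equation, we get
\[
(\sigma-1)\bigl(\tau u-u-\rho_C(m)\bigr)=0.
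\]
Since $\kappa\neq0$, lemma \ref{const} shows that $\sigma-1$ is injective on $E$. Writing $u=g_m^\kappa f(x)$, we obtain
\begin{equation}\label{scalar}
(vz^2)^{\kappa}f(v^{1/d}x)-f(x)=R_C(z).
\end{equation}
In particular $f\ne0$.

Consider the orbits of $x\mapsto v^{1/d}x$ on the non-zero points. If $f$ has a pole on an orbit, then the left-hand side of \eqref{scalar} has at least two poles on it, coming from the first and the last pole of $f$. But $R_C(z)$ has at most one pole on each orbit. Indeed, along an orbit $z^{2p}$ is multiplied by powers of $v^{2p}$, whereas its values at two poles have ratio $1$ or $v^{\pm2}$, and $p\ge2$.

Therefore $f$ is a Laurent polynomial, and so is $R_C$. This excludes case (a). Call span of a Laurent polynomial the difference between its extreme exponents in $x$. The left-hand side of \eqref{scalar} has span at least $2d|\kappa|=2dp|\delta|$. The right-hand side has span $2d|\delta|$ in case (b), and $2d(p+|q|)$ in case (c). Both are too small, since $p\ge2$, and since $p|q|>p+|q|$ for coprime integers $p,|q|\ge2$.
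\end{proof}

\subsection{Leading terms}

\begin{prop}\label{leading}
Let $C=C_{p,q}(L)$ with $L$ a graph knot, and let $m=dn+\alpha$ be a color. Let $A$ be a tower containing $\boT(L,pd)$ and $S_C(m-1)$. For any triangular sequence generating $A$, the following hold.
\begin{enumerate}
\item[\rm(i)] $\lc(b_C(m))$ is a non-zero multiple of $\rho_C(m)$ by an element of $\kk$.
\item[\rm(ii)] $S_C(m-1)$ and $S_C(m+1)$ have the same leading monomial and the same leading coefficient, and this coefficient belongs to $\kk$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the number of cablings.

(i) Let $D_1,\dots,D_r$ be the summands of $L$. By (ii) for these knots, the leading term of $\prod_i S_{D_i}(pdn+\beta)$ has its coefficient in $\kk$ and depends only on the parity of $\beta$. It therefore takes the same value $cM$ at all the colors $p(m+2i)\pm1$, $i\in\Z$. Here $c\in\kk^\times$ and $M$ is a monomial.

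Now insert \eqref{prod} in the definition of $b_C$ and apply \eqref{gauss}. We find
\begin{equation}\label{bterm}
b_C(m+2i)=c'\,\rho_C(m+2i)\,M+(\text{smaller monomials}),
\end{equation}
where $c'=c\,v^{(e-pq)/4}$ does not depend on $i$. As $R_C\ne0$, this proves (i).

(ii) Put $y=S_C(m-1)$. By lemma \ref{rec},
\[
\sigma(y)-y=\sum_{i=0}^{d-1}b_C(m+2i).
\]
Suppose that $\lm(y)\le M$, and let $u\in\F$ be the coefficient of $M$ in $y$, possibly zero. Taking the coefficient of $M$ on both sides and using \eqref{bterm}, we get
\[
\sigma(u)-u=c'\sum_{i=0}^{d-1}\rho_C(m+2i).
\]
This contradicts lemma \ref{nosum}. Hence $\lm(y)>M$.

It follows that $\sigma(y)-y$ involves only monomials smaller than $\lm(y)$. By \eqref{lead}, $\lc(y)$ is fixed by $\sigma$, so it belongs to $\kk$. Finally, $S_C(m+1)=y+b_C(m)$ has the same leading term as $y$.
\end{proof}

\begin{prop}\label{prime}
Let $C=C_{p,q}(L)$ with $L$ a graph knot. Then $S_C(n)$ is a prime element of every tower which contains $\boT(C,1)$.
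\end{prop}

\begin{proof}
We first show that $y=S_C(n)$ does not belong to $\boT(L,p)$. Let $\zeta$ be a primitive root of unity of order $p^2$. Let $\theta$ be the automorphism of $\K(G)$ which fixes $\K$ and sends $G$ to $\zeta G$. It preserves $\F$. It fixes the generators of $\boT(L,p)$, whose degrees in $G$ are divisible by $p^2$. On the other hand, $\theta(y)=\zeta^{-pq}y$, and $\zeta^{-pq}\ne1$ because $p$ does not divide $q$.

If $y$ belonged to $\boT(L,p)$, then $\theta$ would multiply each coefficient of $y$ by $\zeta^{-pq}$. But by proposition \ref{leading}, applied with $m=n+1$, the leading coefficient of $y$ is a non-zero element of $\kk$, and $\theta$ fixes it. This is a contradiction.

Now let $A$ be a tower containing $\boT(C,1)$. Take a triangular sequence for $\boT(L,p)$, followed by $y$, followed by any triangular sequence for $A$. The result is a triangular sequence which generates $A$, and $y$ is one of its variables. By lemma \ref{poly}, $y$ is prime in $A$.
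\end{proof}

\subsection{Application to the classification of graph knots}

\begin{thm}\label{main}
Let $K$ and $K'$ be graph knots such that $J_K(n)=J_{K'}(n)$ for infinitely many $n$. Then $K$ and $K'$ are isotopic.
\end{thm}

\begin{proof}
By section \ref{rat} we have $V_K=V_{K'}$ in $\K$. We argue by induction on the total number of cablings in $K$ and $K'$.

Let $A$ be the tower generated by $\boT(K,1)$ and $\boT(K',1)$, with a fixed triangular sequence. It is a polynomial ring over $\F$, so it has unique factorization, and its units are the non-zero elements of $\F$. By \eqref{prod} and proposition \ref{prime}, the prime factors of $V_K(n)$ are the elements $S_C(n)$, where $C$ runs over the summands of $K$. The same holds for $K'$. So there is a bijection between the summands of $K$ and of $K'$ such that corresponding summands $C=C_{p,q}(L)$ and $C'=C_{p',q'}(L')$ satisfy
\[
S_C(n)=u\,S_{C'}(n),\qquad u\in\F^\times .
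\]
It suffices to show that $C$ and $C'$ are isotopic.

By proposition \ref{leading}(ii), both leading coefficients lie in $\kk$, so $u\in\kk$. Comparing degrees in $G$ gives
\[
pq=p'q'\qquad\text{and}\qquad V_C=uV_{C'}.
\]
At the color $1$, both $V_C$ and $V_{C'}$ equal $v^{1/2}-v^{-1/2}$, so $u=1$. Applying $\sigma-1$, we get $b_C(n+1)=b_{C'}(n+1)$. By proposition \ref{leading}(i), the elements $\rho_C(n+1)$ and $\rho_{C'}(n+1)$ are proportional over $\kk$. This means that
\[
p\delta=p'\delta'\qquad\text{and}\qquad R_C\in\kk^\times R_{C'} .
\]
In particular $R_C$ and $R_{C'}$ have the same shape, in the sense of section \ref{terms}.

In case (c), the knots $L$ and $L'$ are trivial. The exponents give $\{p,|q|\}=\{p',|q'|\}$. Since $pq=p'q'$, the torus knots $C$ and $C'$ are the same.

In case (a), the number of poles gives $p=p'$. In case (b), we have $|\delta|=|\delta'|$, and the equality $p\delta=p'\delta'\ne0$ gives $p=p'$ again. In both cases $q=q'$ follows. Subtracting the equations \eqref{star} for $C$ and for $C'$, we see that $W=V_L-V_{L'}$ satisfies
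\[
x^{-q}\,W(pn+1)=x^{q}\,W(pn-1).
\]
If $W$ were not zero, its lowest coefficient $W_0(x)$ in $h$ would satisfy
\[
(x^{-q}-x^q)\,W_0(x^p)=0,
\]
which is impossible. Hence $V_L=V_{L'}$. By induction $L$ and $L'$ are isotopic, and so are their $(p,q)$-cables.
\end{proof}

The volume conjecture \cite{mm} predicts that if $K$ has positive simplicial volume, then $|J_K(n)|$, evaluated at $v=e^{2\pi i/n}$, grows exponentially with $n$. A much weaker statement is enough for us.

\begin{cor}\label{volume}
Assume that for every knot of positive simplicial volume, these values are not bounded by a polynomial in $n$. Then every graph knot, and in particular every torus knot, is determined among all knots by its colored Jones polynomials.
\end{cor}

\begin{proof}
Let $K$ be a graph knot. The sum of the absolute values of the coefficients of $J_K(n)$ grows at most polynomially (compare \cite{veen}). Indeed, this property is preserved by products, by the $n$-term sum \eqref{cabling}, and by division by $v^{n/2}-v^{-n/2}$, since all degrees are $O(n^2)$. So a knot with the same colored Jones polynomials as $K$ has zero simplicial volume. It is then a graph knot, and theorem \ref{main} applies.
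\end{proof}

The method leaves two questions open.

\begin{quest}\
\begin{itemize}
\item Does the LMO invariant separate graph homology spheres? Our proof uses the color as a variable, and a closed manifold offers no such variable.
\item Is the colored Jones polynomial of a hyperbolic knot ever an element of a tower? A negative answer would distinguish hyperbolic knots from graph knots without the volume conjecture.
\end{itemize}
\end{quest}

\section{Bounded loop degree}

Theorem \ref{main} uses the whole loop expansion. We now show that this cannot be avoided, even if we replace $\mathfrak{sl}_2$ by the Kontsevich integral $Z$ itself.

As in \cite{marche}, let $\boA$ be the algebra of diagrams on a circle, and let $\boB$ be the algebra of uni-trivalent diagrams. Let $\Upsilon=\chi\circ\partial_\Omega\colon\boB\to\boA$ be the wheeling isomorphism of algebras \cite{blt}, where $\chi$ is the symmetrization map. The unwheeled integral is $\Zw(K)=\Upsilon^{-1}Z(K)$. Its logarithm is a series of connected diagrams, each with a positive first Betti number, called its loop degree. We have
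\begin{equation}\label{sum}
\Zw(K\#K')\,\Zw(U)=\Zw(K)\,\Zw(K').
\end{equation}
We also use the cabling formula of \cite{blt}, which reads
\begin{equation}\label{zcable}
Z(C_{2,1}(K))=\exp_\#(-\Theta)\,\#\,\psi_2^*\bigl(Z(K)\,\#\exp_\#(\Theta/4)\bigr).
\end{equation}
Here $\Theta$ is the diagram with one chord, and $\psi_2^*$ is the sum over all lifts of the legs to the double cover of the circle.

\begin{prop}\label{loops}
For every $k\ge1$, there are distinct graph knots $K_+$ and $K_-$ such that $\log\Zw(K_+)$ and $\log\Zw(K_-)$ agree in all loop degrees up to $k$.
\end{prop}

\begin{proof}
Filter $\boA$ and $\boB$ by the closed subspaces $F_i$ spanned by the diagrams whose uni-trivalent graph has total first Betti number at least $i$. Products add the indices of this filtration. The maps $\chi$, $\psi_2^*$ and $\partial_\Omega^{\pm1}$ preserve it. So does $\chi^{-1}$, because by the STU relation a diagram differs from its symmetrization by diagrams in which legs have been joined. By \eqref{zcable}, there is therefore a continuous linear map $\Phi$ of $\boB$ which preserves the filtration and sends $\Zw(K)$ to $\Zw(C_{2,1}(K))$ for every knot $K$.

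Let $T$ be a trefoil, and let $C_j$ be the $(2,1)$-cable of the connected sum of $j\ge1$ copies of $T$. Put $w=\log\Zw(T)-\log\Zw(U)$, which lies in $F_1$. By \eqref{sum},
\[
\Zw(C_j)=\Phi\bigl(\Zw(U)\exp(jw)\bigr)=\sum_{i\ge0}j^iw_i,\qquad w_i\in F_i .
\]
Series in $j$ of this form are closed under products, so $\log\Zw(C_j)$ has the same form. Modulo $F_{k+1}$, it is a polynomial in $j$ of degree at most $k$. Its finite difference of order $k+1$ vanishes:
\[
\sum_{j=0}^{k+1}(-1)^j\binom{k+1}{j}\log\Zw(C_{j+1})\in F_{k+1}.
\]
Let $K_+$ be the connected sum of $\binom{k+1}{j}$ copies of $C_{j+1}$ for all even $j$, and let $K_-$ be the same sum for odd $j$. Both have $2^k$ summands, so \eqref{sum} gives
\[
\log\Zw(K_+)-\log\Zw(K_-)\in F_{k+1}.
\]
The cable $C_j$ is prime and has genus $2j$. So $K_+$ and $K_-$ have different prime decompositions, and they are distinct.
\end{proof}

\end{document}
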